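\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\G}{GV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Godbillon-Vey and Steady Flow]{The Godbillon-Vey Invariant Obstructs Steady Flow Exactly When the First Betti Number Vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Godbillon-Vey invariant $\G$ of a vorticity field with an integrable potential has been proposed as a topological obstruction to steady flow of an ideal fluid. We determine the domains on which it is one. If the first Betti number vanishes, then every steady flow has $\G=0$, for every metric and with no assumption on the zeros of the potential. For non-zero potentials $\G$ is moreover bounded uniformly by a power of the rate of change of vorticity. On every other compact oriented 3-manifold, each real number is the value of $\G$ for a smooth steady flow with nowhere-zero potential, in a suitable metric. A steady flow with $\G\neq0$ must have a Beltrami set of positive volume and a degenerate stagnation point.
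\end{abstract}

\section{Introduction}

An ideal fluid filling a compact, connected, oriented Riemannian 3-manifold $(\Omega,g)$ obeys
\begin{equation}
\partial_t u+\iota_U du=-dB,\qquad \operatorname{div}U=0,\qquad U\parallel\partial\Omega,
\end{equation}
where $U$ is the velocity, $u=g(U,\cdot)$, and $B$ is the Bernoulli function. If $\mu$ is the volume form, the vorticity is defined by $\iota_\omega\mu=du$ and evolves by
\begin{equation}
\partial_t\omega=[\omega,U].
\end{equation}
We take all data smooth and require $\omega\parallel\partial\Omega$. Since $\omega$ moves by volume-preserving diffeomorphisms, its topological invariants are conserved. The best known is helicity~\cite{moffatt,AK}.

A further invariant appears when $\omega$ has an \emph{integrable potential}, meaning a 1-form $\theta$ with
\begin{equation}
d\theta=\iota_\omega\mu,\qquad \theta\wedge d\theta=0.
\end{equation}
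If $\theta$ has no zeros, one solves $d\theta=\theta\wedge\eta$ and sets
\begin{equation}
\G=\int_\Omega\eta\wedge d\eta .
\label{eq:gv}
\end{equation}
On a closed manifold this is the Godbillon-Vey number~\cite{gv} of the foliation $\ker\theta$. Its role in hydrodynamics has been studied in~\cite{taba,tur,AK,webb,machon,machon2}.

Machon~\cite{machon} argued that $\G\neq0$ prevents $\omega$ from being steady in any metric. He also obtained the bound
\begin{equation}
\G^2\le C\int_\Omega|\partial_t\omega|^2\mu,
\label{eq:old}
\end{equation}
with a constant whose explicit form requires $\theta(U)\neq0$ everywhere. The argument for the obstruction takes $\theta$ to be nowhere zero and treats the zero sets of certain auxiliary functions as negligible. A Beltrami field $\omega=\alpha U$, with $\alpha\ne0$ constant, is excluded by its helicity. That step needs the Beltrami field to fill $\Omega$ and to be \emph{fluxless}, that is, $\int_\Omega\zeta\wedge du=0$ for every closed 1-form $\zeta$. A smooth steady flow, however, can be Beltrami on only part of its domain.

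Here we settle the question for general smooth flows. We first extend $\G$ to potentials with arbitrary zeros, and show that it depends only on $\omega$. The answer is then governed by the closed form
\begin{equation}
\beta=u-\theta,
\end{equation}
whose class in $H^1(\Omega;\R)$ we call the \emph{circulation class}.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a compact, connected, oriented 3-manifold, with or without boundary.
\begin{enumerate}
\item[(a)] In any metric, a steady flow having an integrable potential of zero circulation class has $\G$ defined and equal to $0$. The zeros of the potential are arbitrary.
\item[(b)] Let $0\neq\xi\in H^1(\Omega;\R)$ and $v\in\R$. There are a smooth metric and a smooth fluxless steady flow on $\Omega$ having a nowhere-zero integrable potential of circulation class $\xi$, with $\G=v$.
\end{enumerate}
In particular, $\G\ne0$ obstructs steady flow in all metrics on $\Omega$ if and only if $H^1(\Omega;\R)=0$.
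\end{theorem}

So the obstruction holds unconditionally on a ball, a spherical shell or a rational homology sphere. On every domain with non-zero first Betti number both the obstruction and \eqref{eq:old} fail in general.

The failure has a specific source. Define the \emph{Beltrami set} $S$ of a flow to be the set of points at which
\begin{equation}
\omega\ne0,\qquad \omega=\alpha U,\qquad \nabla\omega=\alpha\nabla U
\label{eq:S}
\end{equation}
for some number $\alpha$.

\begin{theorem}\label{thm:cases}
Let $U$ be a steady flow on any $(\Omega,g)$, with an integrable potential whose zeros are arbitrary. Then $\G$ is defined and equal to $0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $S$ has zero volume.
\item[(ii)] The time average of $\beta(\omega)$ vanishes on almost every vortex line.
\item[(iii)] The metric and the flow are real analytic, and the flow is fluxless.
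\item[(iv)] $\nabla U$ is invertible at every zero of $U$; for instance, $U$ has no zeros.
\end{enumerate}
\end{theorem}

Case (ii) contains Theorem~\ref{thm:main}(a). It also applies, on any domain, if almost every vortex line has zero asymptotic cycle~\cite{schwartzman}. Case (iv) does not extend to curves of zeros: we construct a Beltrami field with $\G\neq0$ that vanishes on a single circle.

Finally we prove a form of \eqref{eq:old} whose constant does not depend on where $\theta(U)$ vanishes.

\begin{theorem}\label{thm:bound}
Given $(\Omega,g)$ and $M\geq1$, there is a constant $C$ with the following property. If a flow has an integrable potential of zero circulation class with $|\theta|\ge1/M$ and $\|\theta\|_{C^4}+\|U\|_{C^4}\le M$, then
\begin{equation}
|\G|\le C\Big(\int_\Omega|\partial_t\omega|\,\mu\Big)^{1/89}.
\end{equation}
\end{theorem}

Two questions remain open. We do not know the best exponent in Theorem~\ref{thm:bound}. Also, the metrics in Theorem~\ref{thm:main}(b) are adapted to the flow, and we do not know whether a Euclidean domain with $H^1\neq0$ can carry a steady flow with $\G\neq0$. Such a flow would have to avoid all four cases of Theorem~\ref{thm:cases}.

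Several of our tools have earlier origins. The use of measurable forms to localise the Godbillon-Vey class follows Duminy and Heitsch--Hurder~\cite{HH,HL}, with vortex lines in the place of leaves. An approach to singular foliations through Haefliger structures is given in~\cite{MM}. The splitting of a steady flow by its first integrals goes back to Arnold~\cite{AK}. Our examples use Thurston's foliations~\cite{thurston}, which also underlie the examples in~\cite{machon}, and the correspondence between contact forms and Beltrami fields~\cite{EG}; for that correspondence at isolated zeros see~\cite{CK}. Invariant tori and open books are used to assemble steady flows in~\cite{CV,cardona}.

\section{The Godbillon-Vey Invariant of a Singular Potential}

Let $\theta$ be an integrable potential and $\phi_t$ the flow of $\omega$. Integrability says that $\theta(\omega)=0$, so $\phi_t$ preserves $\theta$ as well as $\mu$. Sets are measurable, `invariant' refers to $\phi_t$, and invariant null sets are deleted freely.

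We use the following remark repeatedly. \emph{If a smooth tensor field vanishes on an invariant set $E$, we may assume that it is flat (vanishes to infinite order) at every point of $E$.} Indeed, the regular zeros of a function form a hypersurface. Applying this to all partial derivatives shows that the closed set $F$ of flat points contains almost all of $E$. Then $E\cap\bigcap_{t\in\mathbb Q}\phi_tF$ is invariant and has full measure in $E$. In particular the invariant open set
\begin{equation}
\Omega^*=\{x\in\operatorname{int}\Omega:\ \theta\neq0,\ \omega\ne0\}
\end{equation}
has full measure in $\{\omega\neq0\}$.

Call $\eta$ an \emph{admissible form} on an invariant set $E\subset\Omega^*$ if it is a measurable covector field on $E$, smooth along each vortex line, with $d\theta=\theta\wedge\eta$. Contracting this equation with $\omega$, and differentiating it along $\phi_t$, gives
\begin{equation}
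\eta(\omega)=0,\qquad \Lie_\omega\eta=k\,\theta
\label{eq:k}
\end{equation}
for a function $k$. It measures the shear of the vortex lines, in the spirit of~\cite{taba,AK}. A smooth admissible form exists on $\{\theta\neq0\}$: take $\eta=\iota_Zd\theta$, where $\theta(Z)=1$. For smooth $\eta$ we have $\iota_\omega(\eta\wedge d\eta)=-\eta\wedge k\theta=k\,d\theta$, and hence
\begin{equation}
\eta\wedge d\eta=k\mu .
\end{equation}
At a zero of $\omega$ with $\theta\ne0$ both sides vanish, since there $\eta$ is a multiple of $\theta$ and $\theta\wedge d\eta=0$.

Any other admissible form is $\eta+f\theta$, with shear $k+\omega f$. If $\omega f$ is integrable on $E$, then
\begin{equation}
\int_E(\omega f)\,\mu=0,
\label{eq:cob}
\end{equation}
even when $f$ is not integrable. To see this, note that $(f\circ\phi_T-f)/T$ tends to zero in measure as $T\to\infty$. By the ergodic theorem it also converges in $L^1(E)$, to a function with the same integral as $\omega f$.

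We therefore say that $\G$ is \emph{defined} if some admissible form on $\Omega^*$ has integrable shear, and we put
\begin{equation}
\G=\int_{\Omega^*}k\,\mu .
\end{equation}
By \eqref{eq:cob} the value does not depend on the form. It equals \eqref{eq:gv} when $\theta$ has no zeros, and it is additive over invariant pieces.

An invariant set is \emph{shear-free} if it carries an admissible form with $k=0$. Such a set contributes nothing to $\G$. Invariant subsets and countable unions of shear-free sets are shear-free. If $\Omega^*$ is shear-free, then $\G$ is defined and equals $0$.

\begin{lemma}\label{lem:closed}
Let $\zeta$ be a smooth closed 1-form on an invariant open set. Let $E\subset\Omega^*$ be an invariant subset of that set, on which $\zeta(\omega)=0$ and $\zeta\neq0$. Then $E$ is shear-free.
\end{lemma}

\begin{proof}
On $\Omega^*$ take a smooth admissible $\eta$ and a 1-form $\sigma$ with $\sigma(\omega)=1$. Then $\theta\wedge\eta\wedge\sigma=\mu$, so we can write $\zeta=a\theta+b\eta+c\sigma$, where $c=\zeta(\omega)$. We may assume that $c$ is flat on $E$. Then $\Lie_\omega\zeta=dc$ and $\Lie_\omega(c\sigma)$ are flat on $E$. By \eqref{eq:k}, so are $\omega b$ and $\omega a+bk$.

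Thus $E\cap\{b\ne0\}$ is invariant, and on it $\zeta/b$ is admissible with zero shear.

On $E\cap\{b=0\}$ we have $a\neq0$, and we may assume that $b$ is flat. There $\omega a$ is flat, and $0=d\zeta=da\wedge\theta+a\,d\theta$. So $da/a$ is admissible, and $\Lie_\omega(da/a)=d(\omega a/a)=0$.
\end{proof}

\subsection{Non-uniqueness of $\theta$}

Let $\theta'$ be a second integrable potential for $\omega$. The form $\zeta=\theta'-\theta$ is closed and annihilates $\omega$, so it is invariant. By Lemma~\ref{lem:closed}, the set where $\zeta\neq0$ is shear-free for both potentials. On the set where $\zeta=0$ the two potentials have the same admissible forms, with the same shears. Hence $\G$ is defined for $\theta$ if and only if it is defined for $\theta'$, and the values agree. It is an invariant of $\omega$ under volume-preserving diffeomorphisms.

\section{$\G$ and Steady Flow}

In the first three subsections the flow is steady. Then $[\omega,U]=0$, so $\phi_t$ preserves $\omega-\alpha U$ for every constant $\alpha$. It follows that $S$ is invariant, and that $\alpha$ is constant along its vortex lines. The helicity density
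\begin{equation}
h=U\cdot\omega=\beta(\omega)
\end{equation}
equals $\alpha|U|^2\neq0$ on $S$.

\subsection{Local Obstruction}

\begin{proposition}\label{prop:local}
For a steady flow, $\Omega^*\setminus S$ is shear-free.
\end{proposition}

\begin{proof}
The form $\lambda=\iota_Ud\theta$ is closed and annihilates $\omega$. So $\Omega^*\cap\{\lambda\ne0\}$ is invariant, and it is shear-free by Lemma~\ref{lem:closed}.

Let $E=\Omega^*\cap\{\lambda=0\}$ and $f=h/|\omega|^2$. The field $f\omega-U$ vanishes on $E$, so we may assume it is flat there. Then $(\omega f)\,\omega=[\omega,f\omega-U]$ is flat on $E$. Hence $E\cap\{df\neq0\}$ is invariant, and it is shear-free by Lemma~\ref{lem:closed} with $\zeta=df$.

At the remaining points of $E$ we have $U=f\omega$ and $\nabla U=f\nabla\omega$. Here $f\neq0$, since $\nabla U=0$ would force $\omega=0$. These points lie in $S$.
\end{proof}

\subsection{Global Obstruction}

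Proposition~\ref{prop:local} proves case (i) of Theorem~\ref{thm:cases}. We reduce cases (ii) and (iii) to it.

In case (ii), the ergodic theorem gives $\int h\,\mu=0$ over each of the invariant sets $S\cap\{\alpha>0\}$ and $S\cap\{\alpha<0\}$. On each of them $h$ has a strict sign, so both are null. If $\beta=d\varphi$, the time averages of $\beta(\omega)=\omega\varphi$ vanish because $\varphi$ is bounded. This proves Theorem~\ref{thm:main}(a).

In case (iii), suppose that $S$ has positive volume. The analytic tensors $U\times\omega$ and $|U|^2dh-h\,d|U|^2$ vanish on $S$, and so vanish identically. Thus $\omega=\alpha U$ near a point of $S$ with $\alpha\neq0$ constant, and by analyticity this holds everywhere. Then
\begin{equation}
\int_\Omega\beta\wedge du=\int_\Omega h\,\mu=\alpha\int_\Omega|U|^2\mu\neq0,
\end{equation}
and the flow is not fluxless.

\subsection{Stagnation Points}\label{sec:stag}

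In case (iv) the set $S$ may have positive volume. We show that it is nevertheless shear-free, using a flow that expands volume.

On $W=\{h\neq0\}$ the form $d\theta$ is non-degenerate on $\ker\beta$. So there are smooth vector fields $R$ and $X$ on $W$ with
\begin{equation}
R=\omega/h,\qquad \beta(X)=0,\qquad\iota_Xd\theta=\theta .
\end{equation}
Cartan's formula gives
\begin{equation}
\Lie_R\beta=\Lie_X\beta=0,\qquad\Lie_R\theta=0,\qquad\Lie_X\theta=\theta .
\label{eq:RX}
\end{equation}
Since $X$ is determined by $\beta$ and $\theta$, we have $[R,X]=0$. The local flow $\psi_s$ of $X$ multiplies the measure $\nu=|\beta\wedge d\theta|=|h|\mu$ by $e^s$. The function $h/|U|^2$ is smooth on $W$ and equals $\alpha$ on $S$, so we call it $\alpha$ too. By \eqref{eq:S}, $d\alpha=0$ on $S$.

Let $E$ be a shear-free set of maximal volume. Up to null sets it contains every shear-free set, so $\Omega^*\setminus E\subset S$ almost everywhere. Put
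\begin{equation}
S_j=S\cap\{1/j\le|\alpha|\le j\},\qquad K=(S_j\cap\Omega^*)\setminus E .
\end{equation}
It suffices to prove that $K$ is null for every $j$.

At a point $p$ of $Y=\overline{S_j}\setminus S_j$ we have $U=\omega=0$ and $\nabla\omega=\alpha_0\nabla U$, with $\alpha_0\neq0$. By hypothesis $Y$ is finite, and in coordinates centred at $p$,
\begin{equation}
h=\alpha_0|U|^2+O(|x|^3),\qquad |h|\ge c|x|^2 .
\label{eq:quad}
\end{equation}
So $\overline{S_j}$ has a compact neighbourhood contained in $W\cup Y$. In it $X$ is bounded away from $Y$. Hence there is $s_0>0$ such that no $X$-orbit starting in $K$ leaves this neighbourhood in time $s_0$.

The vortex lines of $K$ that contain a point whose forward $X$-orbit tends to $Y$ form a null set (Appendix I), which we delete. For each remaining $x\in K$ there are two possibilities. Either $\psi_sx$ exists in $W\cap\operatorname{int}\Omega$ for $0\le s\le s_0$, or the orbit first reaches $\partial\Omega$, at a point of $W$, at a time $\tau(x)\le s_0$. Since $R$ commutes with $X$ and is tangent to $\partial\Omega$, each possibility is open along a vortex line. So each defines an invariant set.

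Consider the second set. The points whose orbits arrive tangentially form an invariant null set, by Sard's theorem applied to $(y,s)\mapsto\psi_{-s}y$, $y\in W\cap\partial\Omega$. Near any other point, $\tau$ is smooth with $\omega\tau=0$ and $X\tau=-1$. Contracting with $\omega$ and $X$ shows that $d\theta=\theta\wedge d\tau$, and $\Lie_\omega d\tau=0$. So the second set is shear-free. Being disjoint from $E$, it is null.

We may now assume that $\psi_s$ is defined near $K$ for $0\le s\le s_0$. Let $\eta$ be an admissible form on $E$ with zero shear. It is invariant under the flow of $R$, because $\eta(R)=0$. By \eqref{eq:RX}, $\psi_s^*\eta$ is then admissible with zero shear on the invariant set $K\cap\psi_s^{-1}E$. That set is therefore null.

Thus for each $s$, almost all of $\psi_sK$ lies in $S\setminus E$. By Fubini's theorem, for almost every $x\in K$ we have $\psi_sx\in S$ for almost every $s$. Since $d\alpha=0$ on $S$, it follows that $\alpha(\psi_{s_0}x)=\alpha(x)$. Hence $\psi_{s_0}K\subset K$ up to a null set, and
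\begin{equation}
e^{s_0}\nu(K)\le\nu(K)<\infty .
\end{equation}
So $K$ is null, which completes the proof of Theorem~\ref{thm:cases}.

\subsection{Bounds on the Rate of Change of Vorticity}

We now prove Theorem~\ref{thm:bound}. Constants depend only on $(\Omega,g)$ and $M$, and integrals are taken against $\mu$. Let $Z$ be the metric dual of $\theta/|\theta|^2$ and $\eta=\iota_Zd\theta$. Then $|\eta|+|k|\le C|\omega|$. Put
\begin{equation}
D=\partial_t\omega,\qquad a=\theta(U),\qquad b=\eta(U),\qquad c=Zb .
\end{equation}
In Appendix II we derive
\begin{gather}
\omega a=\theta(D),\qquad \omega b=ka+\eta(D),\label{eq:ab}\\
\omega c=-kb+O\big(|a|+|\nabla a|+|D|+|\nabla D|\big).\label{eq:c}
\end{gather}

We also need an estimate on sublevel sets. If $f$ is a function or vector field bounded in $C^2$, and $\delta$ is bounded, then
\begin{equation}
\int_{|f|\le\delta}|\nabla f|^2\le C\delta,\qquad\text{and so}\qquad \int_{|f|\le\delta}|\nabla f|\le C\delta^{1/2}.
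\label{eq:sub}
\end{equation}
For a function, multiply $\Delta f$ by the truncation of $f$ at $\pm\delta$ and integrate by parts. For a vector field, apply this to its components in a global frame.

Since $\G$ is bounded, it suffices to prove $|\G|\le C\sigma$ whenever $0<\sigma<1$ and $\int|D|\le\epsilon:=\sigma^{89}$. As $D$ is bounded in $C^2$, interpolation gives $\int|\nabla D|\le C\epsilon^{1/2}$. Fix a smooth cutoff $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ near $0$. Set
\begin{equation}
\delta_1=\sigma^{44},\quad\delta_2=\sigma^{21},\quad \chi_1=\chi(a/\delta_1),\quad\chi_2=\chi(b/\delta_2),
\end{equation}
and $G(t)=(1-\chi(t))/t$. We split $\G=\int k$ into three parts. Integration by parts along $\omega$ produces no boundary terms.

First, \eqref{eq:ab} gives
\begin{equation}
\Big|\int k(1-\chi_1)\Big|=\frac1{\delta_1}\Big|\int G(a/\delta_1)\big(\omega b-\eta(D)\big)\Big|\le \frac{C\epsilon}{\delta_1^2}=C\sigma .
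\end{equation}

Second, \eqref{eq:ab} also gives
\begin{equation}
\int\big|\omega\big(\chi_1G(b/\delta_2)\big)\big|+\int|\omega(\chi_1\chi_2)|\le C\Big(\frac\epsilon{\delta_1}+\frac{\delta_1+\epsilon}{\delta_2}\Big)\le C\sigma^{23}.
\label{eq:cut}
\end{equation}
With \eqref{eq:c} and \eqref{eq:sub} this yields
\begin{equation}
\Big|\int k\chi_1(1-\chi_2)\Big|=\frac1{\delta_2}\Big|\int\chi_1G(b/\delta_2)\,kb\Big|\le\frac C{\delta_2}\big(\sigma^{23}+\delta_1^{1/2}+\epsilon^{1/2}\big)\le C\sigma .
\end{equation}

For the third part it is enough to show $\int\chi_1\chi_2|\omega|\le C\sigma$. On the support of $\chi_1\chi_2$ we have $|U\times\omega|=|a\eta-b\theta|\le C\delta_2$, and so
\begin{equation}
|U||\omega|\le|h|+C\delta_2 .
\label{eq:par}
\end{equation}
Since the circulation class vanishes, $h=\omega\varphi$ with $|\varphi|\le C$. From $\nabla_\omega U=\nabla_U\omega+D$ we get $|\omega h|\le C(|\nabla\omega||U||\omega|+|D|)$.

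Let $F$ be smooth, odd and non-decreasing, with $F(t)=1$ for $t\geq1$. Then $|h|\le\delta_2+F(h/\delta_2)\,\omega\varphi$. Multiply by $\chi_1\chi_2$, integrate by parts, and use \eqref{eq:cut} and \eqref{eq:par}:
\begin{equation}
\int\chi_1\chi_2|U||\omega|\le C\sigma^{21}+C\int_{|U||\omega|\le C\delta_2}|\nabla\omega| .
\end{equation}
By \eqref{eq:sub}, the region $|\omega|\le\sigma^6$ contributes at most $C\sigma^3$ to the last integral. In the rest of its domain $|U|\le C\sigma^{15}$. Since $|\omega|\le C|\nabla U|$, this rest has volume at most
\begin{equation}
\sigma^{-12}\int_{|U|\le C\sigma^{15}}|\omega|^2\le C\sigma^3 .
\end{equation}
Hence $\int\chi_1\chi_2|U||\omega|\le C\sigma^3$. One more use of \eqref{eq:sub} gives
\begin{equation}
\int\chi_1\chi_2|\omega|\le \sigma^{-2}\int\chi_1\chi_2|U||\omega|+\int_{|U|\le\sigma^2}|\omega|\le C\sigma ,
\end{equation}
and Theorem~\ref{thm:bound} is proved.

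\section{Global Structure of Steady Flows with $\G\neq0$}

We now prove Theorem~\ref{thm:main}(b). All of $\G$ will be carried by one Beltrami block, which we join to irrotational pieces through shells of invariant tori.

\subsection{Adapted Metrics and Toric Shells}\label{sec:shell}

Suppose we are given a volume form $\mu$, a vector field $V$ and a 1-form $u$ with $u(V)>0$. Then there is a metric with volume form $\mu$ and $g(V,\cdot)=u$. To build it, declare $V$ orthogonal to $\ker u$ with $|V|^2=u(V)$, choose an inner product on $\ker u$, and rescale that inner product to obtain $\mu$. A metric with these properties that is already given near a closed set can be kept there. We call such metrics \emph{adapted}.

On $T^2\times I$, with $r\in I$, consider
\begin{equation}
g=n(r)\,dr^2+g_r,\qquad u=p(r)+c,\qquad\theta=p(r)+q(r)\,dr .
\label{eq:toric}
\end{equation}
Here $g_r$ is a constant-coefficient metric on $T^2$, and $p(r)$ and $c$ are constant-coefficient 1-forms on $T^2$. The velocity is tangent to the tori and divergence-free, and $\iota_Udu=-p'(U)\,dr$ is exact. So the flow is steady. The form $u-\theta$ is closed, and $\theta$ is integrable if $p\wedge p'=0$. By Lemma~\ref{lem:closed} with $\zeta=dr$, such a shell contributes nothing to $\G$.

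A \emph{toric end} is a boundary collar of the form \eqref{eq:toric} with $q=0$ and $p=f(r)p_0$, where $f>0$ and $p_0\ne0$.

\emph{Two toric ends whose forms $c$ agree, after a linear identification of the tori, can be joined by a shell on which $\theta$ is integrable and nowhere zero.} Let $p$ move along the first ray to $0$, stay there for an interval, and leave along the second ray. Take $q$ zero near the ends and non-zero wherever $p=0$, and interpolate the metrics. All our shells will separate the final manifold, so the Bernoulli functions of the pieces can be matched by adding constants.

A \emph{cap} is the flat solid torus $D^2\times S^1$ with $\theta=dz$ and $u=(1+c_0)dz$. It is irrotational, and it has a toric end with $c=c_0\,dz$. So a toric end can be filled by a solid torus, with no change to $\G$, provided $c$ vanishes on the intended meridian.

\subsection{A Beltrami Block}

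For $w\in\mathbb C$ write $\log(1-w^2)=\ell+i\vartheta$, and let $P=\{|\ell|\le1\}$. This is a pair of pants. The 2-form $d\ell\wedge d\vartheta$ is positive except at $w=0$. Put
\begin{equation}
Q=P\times S^1,\qquad\Gamma=\{0\}\times S^1,
\end{equation}
with $z\in\R/2\pi\mathbb Z$ the fibre coordinate. The next lemma is Thurston's construction~\cite{thurston}, in the form we need.

\begin{lemma}\label{lem:thurston}
For each $v\neq0$ there are 1-forms $\theta_0,\eta_0$ on $Q$ with
\begin{equation}
d\theta_0=\theta_0\wedge\eta_0,\qquad\theta_0(\partial_z)=1,\qquad\eta_0(\partial_z)=0,\qquad\int_Q\eta_0\wedge d\eta_0=v .
\end{equation}
Near $\Gamma$ they satisfy $\eta_0=0$ and $\theta_0=dz$. Near each boundary torus they satisfy $\eta_0=0$ and $\theta_0=dz+\kappa\,d\vartheta$, for a constant $\kappa$ depending on the torus.
\end{lemma}

\begin{proof}
Write $v=-2\pi mA$ with $m$ a non-zero integer and $0<A<2\pi$. Double a hyperbolic triangle of area $A/2$, and blow up the three cone points to circles. This gives a pair of pants $P'$. On its interior, an oriented orthonormal coframe $a_1,a_2$ and its connection form $a_0$ satisfy
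\begin{equation}
da_0=a_1\wedge a_2,\qquad da_1=a_0\wedge a_2,\qquad da_2=-a_0\wedge a_1 .
\label{eq:sl2}
\end{equation}
Rotating the coframe through an angle $f$ adds $df$ to $a_0$.

In polar coordinates $(\varrho,\varsigma)$ at a cone point of angle $2\pi\gamma$, the polar coframe is $(d\varrho,\gamma\sinh\varrho\,d\varsigma)$, with connection form $\gamma\cosh\varrho\,d\varsigma$. After a homotopy, our global coframe is this one rotated through an integer multiple of $\varsigma$. The three forms then extend smoothly to $P'$, and $a_1,a_2$ restrict to zero on $\partial P'$.

Pull the forms back by a smooth map $(P,\partial P)\to(P',\partial P')$ of degree one that is constant near $0$ and sends a collar of $\partial P$ into $\partial P'$. Then \eqref{eq:sl2} holds on $P$, and $\int_Pa_1\wedge a_2=A$. All three forms vanish near $0$. In the collar $a_1=a_2=0$ and $a_0$ is closed. Adding to $a_0$ an exact form supported in the collar makes it a constant multiple of $d\vartheta$ near each boundary circle.

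On $Q$ the forms
\begin{equation}
e_0=a_0+m\,dz,\quad e_1=a_1\cos mz+a_2\sin mz,\quad e_2=a_2\cos mz-a_1\sin mz
\end{equation}
again satisfy \eqref{eq:sl2}. Take $\theta_0=(e_0+e_1)/m$ and $\eta_0=e_2$. Then $d\theta_0=\theta_0\wedge\eta_0$, and $\eta_0\wedge d\eta_0=-m\,a_1\wedge a_2\wedge dz$ has integral $v$.
\end{proof}

\begin{proposition}\label{prop:block}
For each $v\ne0$ there are a metric on $Q$ and a flow with $\omega=U$, vanishing exactly on $\Gamma$, which has a nowhere-zero integrable potential with $\G=v$. Its three boundary collars are toric ends with $c=-n\,d\vartheta-dz$, for some integer $n$.
\end{proposition}

\begin{proof}
For positive integers $N$ and $n$, set
\begin{equation}
\theta=e^{N\ell}\theta_0,\qquad\beta=-n\,d\vartheta-dz,\qquad u=\theta+\beta .
\end{equation}
Then $d\theta=\theta\wedge(\eta_0-N\,d\ell)$. Since $\eta_0$ vanishes near $\partial Q$, Stokes' theorem gives $\G=v$.

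We have $u\wedge du=\beta\wedge d\theta$, so
\begin{equation}
e^{-N\ell}\,u\wedge du=n\,(N\,d\ell-\eta_0)\wedge d\vartheta\wedge dz-dz\wedge(N\,d\ell-\eta_0)\wedge\theta_0 .
\end{equation}
Because $\eta_0=0$ near $\Gamma$, we can choose $N$ so large that the first term is positive off $\Gamma$. The second term vanishes near $\Gamma$ and does not depend on $n$. So for large $n$ we have $u\wedge du>0$ on $Q\setminus\Gamma$.

We construct the metric near $\Gamma$ explicitly. The function $\log(1-w^2)$ has a double zero at $0$, so there is a holomorphic coordinate $x+iy$ with $\ell=xy$ and $\vartheta=(y^2-x^2)/2$. With the smooth function $J=(e^{Nxy}-1)/(xy)$,
\begin{equation}
u=n(x\,dx-y\,dy)+xyJ\,dz
\end{equation}
near $\Gamma$. There we take
\begin{equation}
g=n\Big(dx+\frac{yJ}{n}\,dz\Big)^2+n\,dy^2+\frac{N^2}{n^2}\,e^{2Nxy}\,dz^2 .
\end{equation}
Its volume form is $\mu=Ne^{Nxy}dx\wedge dy\wedge dz$. The field $V=x\partial_x-y\partial_y$ satisfies both $g(V,\cdot)=u$ and $\iota_V\mu=du$.

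Extend $\mu$ to a volume form on $Q$ that equals $d\ell\wedge d\vartheta\wedge dz$ near $\partial Q$, and extend $V$ by $\iota_V\mu=du$. Off $\Gamma$ we have $u(V)>0$, so $g$ extends to an adapted metric. Near $\partial Q$ we have $\theta=e^{N\ell}(dz+\kappa\,d\vartheta)$. There $V$ is tangent to the tori $\ell=\mathrm{const}$ and is translation invariant on them, so the metric can be taken of the form \eqref{eq:toric} with $r=\ell$.

In this metric $U=V=\omega$. The flow is divergence-free and tangent to $\partial Q$, and it is steady with constant $B$.
\end{proof}

The function $z'=z+n\vartheta$ is a new fibre coordinate on $Q$, in which $\beta=-dz'$. Fill the two inner boundary tori with caps whose meridians are the curves $z'=\mathrm{const}$. The result is a steady flow on a solid torus, which we call a \emph{plug}. It has a nowhere-zero integrable potential with $\G=v$. It has one toric end, whose form $c$ is non-zero and vanishes on the meridian.

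Multiplying $u$ and $\theta$ by a non-zero constant rescales $c$, and preserves steadiness and $\G$. So a plug can be attached to any toric end whose form $c$ is non-zero and vanishes on the intended meridian. For $v=0$ we use a cap in its place.

\subsection{Completion of the Flow}

Fix $0\ne\xi\in H^1(\Omega;\R)$.

Suppose first that $\partial\Omega\neq\emptyset$. Choose a solid torus $T=D^2\times S^1$ in the interior of $\Omega$ such that $\xi$ is non-zero on its core. Represent $-\xi$ by a closed form $\theta$ that is a constant multiple of $dz$ near $T$. After a generic exact perturbation away from $T$, it has finitely many zeros.

Push the boundary inwards along disjoint arcs that avoid $T$ and pass through these zeros. This gives an embedding $\Omega\to\Omega$ that is isotopic to the identity, is the identity near $T$, and misses the zeros. Pulling back by it, we may assume $\theta$ is nowhere zero.

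Outside $T$ take this $\theta$, take $u=0$, and take any metric of the form \eqref{eq:toric} near $\partial T$. This is a toric end with $c=-\theta$, and we fill $T$ with a plug. The flow vanishes near $\partial\Omega$, so it is fluxless.

Now suppose that $\Omega$ is closed, so that every flow is fluxless. By Alexander's theorem~\cite{alexander}, $\Omega$ has an open book decomposition. That is, the complement of a tubular neighbourhood of some link is the mapping torus of a diffeomorphism of a connected compact surface, equal to the identity near the boundary.

The sections of this mapping torus generate its first homology, and hence that of $\Omega$. Choose a section on which $\xi\neq0$, and remove a tubular neighbourhood of it as well. What remains is again a mapping torus $\Omega_1$, with fibration $t:\Omega_1\to S^1$. We may take its monodromy to be the identity near the boundary and, by Moser's theorem~\cite{moser}, area-preserving. The suspension field $V=\partial_t$ then preserves a volume form.

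Represent $\xi|_{\Omega_1}$ by a closed form $\beta$ with constant coefficients in the boundary collars, and set
\begin{equation}
\theta=N\,dt,\qquad u=N\,dt+\beta .
\end{equation}
For large $N$ we have $u(V)>0$. An adapted metric makes $U=V$ an irrotational steady flow on $\Omega_1$, with toric ends. Since $\xi$ is defined on all of $\Omega$, each form $c$ vanishes on the corresponding meridian. Fill the neighbourhood of the section with a plug, and fill the other solid tori with caps.

In both cases we obtain a smooth steady flow on $\Omega$ with a nowhere-zero integrable potential. Only the Beltrami block contributes to $\G$, so $\G=v$. The class of $u-\theta$ agrees with $\xi$ outside finitely many solid tori. Every loop can be pushed off these, so the class is $\xi$. This proves Theorem~\ref{thm:main}(b).

In these examples, $\theta+df(r)$ is another nowhere-zero integrable potential for any small bump function $f$ in a shell. So non-uniqueness of $\theta$ forces $\G=0$ only in the local sense of Section 2.1.

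\subsection{Two Unsteady Examples}

The obstruction does not extend from steady to time-periodic flow, even when $H^1(\Omega;\R)=0$. Let $\Omega$ be the unit tangent bundle of the hyperbolic $(2,3,7)$ orbifold, which is a homology sphere. It has a coframe $e_0,e_1,e_2$ satisfying \eqref{eq:sl2}, which we declare orthonormal. Put
\begin{equation}
u=\theta=e_0+e_1\cos2t-e_2\sin2t,\qquad\eta=e_2\cos2t+e_1\sin2t .
\end{equation}
At each time $\ker\theta$ is Roussarie's foliation~\cite{gv}. We have $\operatorname{div}U=0$ and $du=u\wedge\eta$, so $\iota_Udu=2\eta=-\partial_tu$. This is a periodic Euler flow with $\G=-\operatorname{vol}(\Omega)$.

The lower bound on $|\theta|$ in Theorem~\ref{thm:bound} cannot be replaced by a lower bound on the kinetic energy $\mathcal E$. On the flat 3-torus, the plug provides a nowhere-zero integrable form $\theta_1$ with $\G=1$ that equals $dz$ outside a thin tube around a $z$-circle. Let $f(x)\geq0$ be a non-zero bump function that vanishes on the tube. Then
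\begin{equation}
\theta_\epsilon=f(x)\,dz+\epsilon\,\theta_1
\end{equation}
is integrable and nowhere zero, with $\G=1$ for every $\epsilon>0$. The velocity with zero circulation class is $f\partial_z+\epsilon U_1$, for a fixed field $U_1$. As $\epsilon\to0$, $\partial_t\omega\to0$ smoothly while $\mathcal E$ has a positive limit. In particular, the approximate relation $|\G|\lessapprox L^7(4\mathcal E^2)^{-1}\int|\partial_t\omega|^2$ of~\cite{machon}, where $L$ is a length scale of the domain, does not hold in general with any constant.

\section{Appendix I}

We keep the notation of Section~\ref{sec:stag}. We show that the vortex lines of $K$ containing a point whose forward $X$-orbit tends to $p\in Y$ form a null set.

Near $p$ write $\beta=dF$ with $F(p)=0$. Since $\omega F=h$ and $|\omega|\le C|x|$, \eqref{eq:quad} gives $|dF|\ge c|x|$. So $p$ is a regular point or a Morse critical point of $F$. If $p\in\partial\Omega$, the same holds for a smooth extension of $F$ across the boundary. In coordinates that make $F$ linear or quadratic, the curve
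\begin{equation}
C_r=\{F=0,\ |x|=r\}\cap\operatorname{int}\Omega
\end{equation}
has length $O(r)$. As $XF=0$, an $X$-orbit tending to $p$ crosses $C_r$ for all small $r$.

Let $\rho_t$ be the local flow of $R$, and fix $T>0$. Consider the map $(t,s,y)\mapsto\rho_t\psi_{-s}(y)$ on the open subset of $(-T,T)\times(0,\infty)\times C_r$ where it is defined in $W\cap\operatorname{int}\Omega$. By \eqref{eq:RX} it pulls $\beta\wedge d\theta$ back to $\pm e^{-s}dt\wedge ds\wedge\theta$. So its image has $\nu$-measure at most
\begin{equation}
2T\int_{C_r}|\theta|=O(Tr).
\end{equation}
A point within $R$-time $T$ of an orbit tending to $p$ lies in this image for all small $r$. By Fatou's lemma such points form a null set. The vortex lines of $K$ lie in $W$, so they are orbits of $R$. Letting $T\to\infty$ finishes the argument.

\section{Appendix II}

We derive \eqref{eq:ab} and \eqref{eq:c}. The first two identities follow by differentiating $\theta(U)$ and $\eta(U)$ along $\omega$, using $\Lie_\omega\theta=0$, $\Lie_\omega\eta=k\theta$ and $[\omega,U]=D$.

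Let $V=[\omega,Z]$. Differentiating $\theta(Z)=1$ and $\eta(Z)=0$ along $\omega$ gives
\begin{equation}
\theta(V)=0,\qquad\eta(V)=-k .
\end{equation}
The form $\lambda=\iota_Ud\theta=a\eta-b\theta$ satisfies $d\lambda=\Lie_U\iota_\omega\mu=-\iota_D\mu$. Expanding it,
\begin{equation}
-\iota_D\mu=da\wedge\eta+a\,d\eta-db\wedge\theta-b\,\theta\wedge\eta .
\end{equation}
Evaluating on the pair $(Z,V)$, we find
\begin{equation}
-\mu(D,Z,V)=-k\,Za+a\,d\eta(Z,V)+Vb+kb .
\end{equation}
Since $\omega c=Z(\omega b)+Vb$, it follows that
\begin{equation}
\omega c=-kb+Z\big(ka+\eta(D)\big)+k\,Za-a\,d\eta(Z,V)-\mu(D,Z,V),
\end{equation}
which gives \eqref{eq:c}.

\end{document}
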